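\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\Ex}{\mathbb{E}}

\title{Almost stable many-to-many matching in all finite economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every finite many-to-many matching market with bounded capacities has an almost tree-stable outcome, whatever the preferences and the network of contracts. Apart from a fraction $\epsilon$ of the agents, everybody is individually rational, and every blocking tree contains a pair from a list in which each agent appears at most $C$ times. The constant $C$ does not depend on the number of agents, the number of contracts, or the preferences. With boundedly many bilateral contracts per pair, there is an outcome that is individually rational for everybody and blocked by a vanishing share of trees. Both results fail for every connected shape of block that contains a cycle.
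\end{abstract}

\section{Introduction}

This paper proves that approximately stable outcomes exist in every large finite many-to-many matching market in which agents sign a bounded number of contracts. We do not assume that preferences are substitutable, that they are random, or that any two agents resemble each other.

Since \citet{gale1962}, it has been known that stable outcomes can fail to exist outside of special classes of markets. Models with a continuum of agents escape this problem. \citet{jv2024} show that a continuum market with finitely many types has a \emph{tree-stable} outcome for arbitrary preferences: no agent wants to drop contracts, and no group can gain by signing new contracts that form a tree. \citet{gv2026} extend this to Polish spaces of types and contracts. They call an outcome stable if a random sample of agents forms a block with probability zero.

The point of these theorems is to describe markets with many, but finitely many, participants. They do so when such a market is close to a given continuum market, so that a typical agent has many near copies and is almost indifferent between near copies of her partners. But matching theory is about markets in which the identity of a partner matters. If each of $n$ agents has her own ranking of sets of named partners, there need not be any limit market. This leaves open whether existence comes from the size of the market or from its homogeneity.

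We show that size is enough. Suppose that each agent signs at most $N$ contracts and each contract has at most $q$ signatories. Theorem~\ref{thm:main} provides, for every $\epsilon>0$, a constant $C=C(N,q,\epsilon)$ with the following property. In every market one can choose an outcome, exempt a fraction $\epsilon$ of the agents, and give every other agent at most $C$ ``acquaintances'', so that the agents who are not exempt are individually rational and no group of mutual strangers among them forms a blocking tree. In particular, they form at most $Cn$ blocking pairs. The probability that a sample of given size contains a block can therefore be made to vanish as $n$ grows, uniformly over all preferences. Theorem~\ref{thm:ir} obtains such a vanishing probability together with individual rationality for \emph{all} agents, provided that contracts are bilateral and each pair has boundedly many of them.

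Examples show that these statements have the right form. The linear number of blocking pairs cannot be reduced, and some bound on capacities is needed. Without a bound on the number of contracts per pair, individual rationality for all agents can force almost a quarter of all pairs to block. Finally, trees are exactly the connected shapes of blocks that can always be made rare.

One could try to treat every agent as a type, apply a continuum theorem, and round the resulting lotteries. The difficulty is that the lotteries of neighbors agree only contract by contract, while an agent may value her contracts only in particular combinations. We construct different lotteries, which are built to be rounded. They come from the steady state of an auxiliary search market in which agents accumulate contracts, never give one up, and meet any particular partner only rarely. We then run this search market with the actual agents.

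Section~\ref{sec:model} sets up the model, and Section~\ref{sec:exist} contains the existence results. Section~\ref{sec:examples} presents the examples, and Section~\ref{sec:disc} discusses what remains open. Longer arguments are in the appendices.

\paragraph{Related Literature}
The closest papers are \citet{jv2024} and \citet{gv2026}. We use their notion of a block, which builds on the tree stability of \citet{ostrovsky2008}. Testing stability by sampling goes back to \citet{gk2021}, and our passage from finite to compact contract spaces is the transfer argument of these authors and of \citet{gv2026}. \citet{ah2018} prove existence in two-sided continuum markets with complementarities on one side. \citet{ckk2019} obtain approximately stable matchings in finite markets that approach a limit with a continuum of workers and finitely many firms. \citet{kpr2013} and \citet{abh2014} prove existence with high probability in random markets with few couples.

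Results for all preference profiles are known in more special models. \citet{tan1991} and \citet{af2003} construct fractional stable matchings in graphs and hypergraphs. \citet{nv2018} and \citet{csaji2025} round such solutions by changing capacities. They obtain exact stability in the changed market, so their conclusions are not comparable with ours. Their methods use a description of preferences by rankings of individual matches subject to quotas, which general preferences over bundles do not have. Counting blocks is a standard measure of instability; see \citet{abm2006}, \citet{ffkv2023}, and, for the number of blocking pairs per agent, \citet{gm2026}. We are not aware of an earlier result that makes blocks rare in finite markets with unrestricted preferences over bundles.\footnote{Theorem 3.3 in the preprint of \citet{or2014} asserts that in some three-sided markets a constant fraction of all triples blocks every matching. Theorem~\ref{thm:main} rules this out. Their example halves each side and allows arbitrary rankings within the resulting classes of families. However, equally many families from the classes $A_1B_1D_1$, $A_1B_2D_2$, $A_2B_2D_1$, and $A_2B_1D_2$ form a stable matching if these families are ranked first within their classes.}

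Our auxiliary market resembles the search models of \citet{adachi2003} and \citet{ln2014}. The rounding proceeds in small random steps, as in \citet{rodl1985}, and its tree-shaped histories are familiar from kinetic theory \citep{mckean1966}. The reserve of agents used for Theorem~\ref{thm:ir} is in the spirit of the absorbing method of \citet{rrs2006}.

\section{Model}\label{sec:model}

Fix integers $N\ge 1$ and $q\ge 2$. There is a finite set $I$ of $n$ agents. For each $J\subseteq I$ with $2\le |J|\le q$, there is a compact metric space $X_J$, possibly finite or empty, of \emph{contracts} whose \emph{signatories} are the members of $J$. Let $X$ be the disjoint union of these spaces and $X_i$ the set of contracts that have $i$ as a signatory. The bilateral case is $q=2$.

As in \citet{gv2026}, a contract may be signed more than once, so we work with multisets. We write $+$ for their sum and $\subseteq$ for their inclusion. For a multiset $Y$ of contracts, $Y_i$ is the part of $Y$ in $X_i$, and $I(Y)$ is the set of all signatories.

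A \emph{bundle} of agent $i$ is a multiset of at most $N$ elements of $X_i$. Agent $i$ has a continuous utility function $u_i$ on her bundles. Here, bundles converge if they eventually have the same size and can be enumerated so that their contracts converge. If $X$ is finite, preferences are thus unrestricted. We call these data a \emph{market}.

\begin{definition}
An \emph{outcome} is a multiset $Y$ of contracts with $|Y_i|\le N$ for all $i\in I$.
\end{definition}

\subsection{Stability}

\begin{definition}
A bundle $S$ of agent $i$ is \emph{individually rational} if $u_i(S)\ge u_i(S')$ for all $S'\subseteq S$. Agent $i$ is individually rational at $Y$ if $Y_i$ is.
\end{definition}

\begin{definition}
A nonempty finite set $Z$ of contracts is a \emph{block} at $Y$ if every $i\in I(Z)$ has some $S\subseteq Y_i$ such that $S+Z_i$ is a bundle and $u_i(S+Z_i)>u_i(Y_i)$. It is a \emph{tree block} if the bipartite graph that joins each contract in $Z$ to its signatories is a tree. In that case, $I(Z)$ is a \emph{tree-blocking coalition}.
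\end{definition}

For $q=2$, a tree block is a block whose contracts are the edges of a tree on $I(Z)$. A \emph{blocking pair} is a tree-blocking coalition of two agents. An outcome is \emph{tree-stable} if all agents are individually rational and there is no tree block.

We use one property of trees repeatedly. Suppose that an agent deletes some, but not all, of her contracts in a tree, together with the branches behind them. Then a tree remains, and every other remaining agent keeps all of her contracts. We call this \emph{pruning}.

\section{Existence in finite markets}\label{sec:exist}

The argument has three parts. A fixed point theorem gives a steady state of an auxiliary search market (Lemma~\ref{lem:exist}). At the bundles with which agents leave this market, a tree can block only if it contains a group whose meetings are rationed, and such groups are rare (Lemmas~\ref{lem:blocks} and~\ref{lem:rare}). Finally, the steady state can be implemented by a random outcome of the actual market (Lemma~\ref{lem:implement}).

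For these lemmas, let $X$ be finite. Since only rankings matter, we take all utilities to be integer multiples of $2N+1$. Fix an integer $M\ge 2$ and a number $\delta\in(0,1)$, and put
\[
k=NqM,\qquad \theta=\frac{1}{2^NkM}.
\]

\paragraph{States, meetings, and deals}
A \emph{state} $a=(i,S)$ consists of an agent, its \emph{owner}, and one of her bundles. Let $\Omega$ be the set of states and $\Omega_i$ the set of those owned by $i$. We write $u(a)=u_i(S)$ and $a+Z=(i,S+Z_i)$, and we write $b\subseteq a$ if $b=(i,S')$ with $S'\subseteq S$.

A \emph{meeting} is a set $A$ of at least two and at most $k$ states with distinct owners; $I(A)$ is the set of these owners. A \emph{deal} $(A,Z)$ consists of a meeting and a set of contracts such that
\begin{itemize}
\item[-] for each $(i,S)\in A$, the set $Z_i$ is nonempty and $S+Z_i$ is a bundle, and
\item[-] either all signatories of contracts in $Z$ lie in $I(A)$, or $|A|\ge M$ and exactly one contract in $Z$ has a signatory outside $I(A)$.
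\end{itemize}
In the second case, the deal is \emph{open}. Open deals stand in for pieces of trees that are too large to meet.

\paragraph{The search market}
The unknowns are a reservation value $v(a)$ and a mass $m(a)\ge0$ for each state, and an intensity $s(B)\in[0,1]$ for each meeting. For a state $a$ and a nonempty set $W$ of contracts of its owner such that $a+W$ is a state, let
\[
g(a,W)=v(a+W)-v(a),\qquad
\phi(a,W)=\psi\big(g(a,W)\big)\prod_{(b,W')}\psi\big(2-g(b,W')\big).
\]
Here $\psi(x)=\min\{1,\max\{0,x\}\}$, and the product runs over all $b\subseteq a$ and $\emptyset\ne W'\subseteq W$ with $(b,W')\ne(a,W)$. Thus, an agent accepts a move only if it raises her reservation value and no smaller move would raise it by much. The rate of a deal is
\[
y(A,Z)=\prod_{a=(i,S)\in A}\phi(a,Z_i)\prod_{B\subseteq A,\ |B|\ge2}s(B).
\]
For $w:\Omega\to[0,\infty)$ and a set $B$ of states, write $w^B=\prod_{b\in B}w(b)$. The norm $\|\cdot\|$ is the $\ell^1$-norm. The rate at which a nonempty set $B$ of states takes part in deals, when partners have masses $w$, is
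\[
\rho_w(B)=\sum_{(A,Z):\,A\supseteq B}y(A,Z)\,w^{A\setminus B}.
\]
We write $\rho_w(a)$ for $\rho_w(\{a\})$. Finally, let
\[
P(a,a')=\sum_{(A,Z):\,a\in A,\ a+Z=a'}y(A,Z)\,m^{A\setminus\{a\}},
\qquad
\hat m(b)=m(b)+\theta\sum_{a\supseteq b}m(a).
\]
Note that $\sum_{a'}P(a,a')=\rho_m(a)\le\rho_{\hat m}(a)$. The inflated masses $\hat m$ account for potential partners who would first have to drop contracts.

\begin{definition}
The triple $(v,s,m)$ is a \emph{steady state} if
\begin{itemize}
\item[(S1)] $m(a')=\mathbf 1\{\text{the bundle in $a'$ is empty}\}+\sum_a m(a)P(a,a')$ for every state $a'$;
\item[(S2)] $v(a)\ge u(a)$ and $\rho_{\hat m}(a)\le 1$ for every state $a$, and $\rho_{\hat m}(a)=1$ if $v(a)>u(a)$;
\item[(S3)] $\rho_{\hat m}(B)\le\delta$ for every meeting $B$, with equality if $s(B)<1$.
\end{itemize}
\end{definition}

In a steady state, consider the Markov chain that starts at $(i,\emptyset)$, moves according to $P$, and stops at $a$ with the remaining probability $1-\rho_m(a)$. Every move enlarges the bundle. By (S1), $m(a)$ is the probability that the chain visits $a\in\Omega_i$. Hence $m(\Omega_i)\le N+1$, and the chain ends at $a$ with probability
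\[
\pi(a)=m(a)\big(1-\rho_m(a)\big).
\]
Call a state $a$ \emph{settled} if $v(b)\le u(a)+2N$ for all $b\subseteq a$. Call a meeting \emph{congested} if one can replace each of its states $a$ by some $b\subseteq a$ so that the resulting meeting $B$ has $s(B)<1$. The state of agent $i$ at an outcome $Y$ is $(i,Y_i)$.

The first three lemmas are proved in Appendix~\ref{app:proofs} and the fourth in Appendix~\ref{app:implement}.

\begin{lemma}\label{lem:exist}
A steady state exists.
\end{lemma}

\begin{lemma}\label{lem:blocks}
Fix a steady state and an outcome. An agent whose state is settled is individually rational. Every tree-blocking coalition of such agents contains a set of agents whose states form a congested meeting.
\end{lemma}

\begin{lemma}\label{lem:rare}
In every steady state,
\[
\sum_{a\text{ not settled}}\pi(a)\le\frac{(N+1)n}{M}
\qquad\text{and}\qquad
\sum_{A\text{ congested}}m^A\le\frac{2^{k+1}(N+1)}{\theta^k\delta}\,n.
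\]
\end{lemma}

\begin{lemma}\label{lem:implement}
There are a constant $c$ depending only on $N,q$, and constants $\delta\in(0,1)$ and $C_1$ depending only on $N,q,M$, with the following property. For every steady state with this $\delta$, there is a random triple consisting of an outcome $Y$, a set $E_0\subseteq I$, and a graph $H$ on $I$ such that
\begin{enumerate}
\item the state of every agent outside $E_0$ is settled;
\item every set of agents outside $E_0$ whose states form a congested meeting contains an edge of $H$;
\item $\Ex|E_0|\le cn/M$, and the expected number of edges of $H$ is at most $C_1n$.
\end{enumerate}
\end{lemma}

We can now prove the main result. It places no bound on the size of the blocking trees.

\begin{theorem}\label{thm:main}
For all $N$, $q$, and $\epsilon>0$, there is a constant $C$ such that every market has an outcome $Y$, a set $E$ of at most $\epsilon n$ agents, and a graph $H$ on $I$ of maximum degree at most $C$ with the following properties.
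\begin{enumerate}
\item Every agent outside $E$ is individually rational at $Y$.
\item Every tree-blocking coalition at $Y$ contains a member of $E$ or two agents adjacent in $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $X$ is finite. Choose $M\ge2$ with $c/M\le\epsilon/6$, and take $\delta$ and $C_1$ from Lemma~\ref{lem:implement}. Apply that lemma to a steady state, which exists by Lemma~\ref{lem:exist}. By Markov's inequality, there is a realization in which $|E_0|\le\epsilon n/2$ and $H$ has at most $3C_1n$ edges. Let $C=12C_1/\epsilon$. At most $\epsilon n/2$ agents have degree above $C$. Add them to $E_0$ to obtain $E$, and delete their edges from $H$. Both properties now follow from Lemma~\ref{lem:blocks}.

For general $X$, take finite sets $X^1\subseteq X^2\subseteq\cdots$ whose union is dense in $X$, and let $(Y^\ell,E^\ell,H^\ell)$ be a solution for the market restricted to $X^\ell$. The constant $C$ is the same for all $\ell$. Along a subsequence, $(E^\ell,H^\ell)$ equals some $(E,H)$, and $Y^\ell$ converges contract by contract to an outcome $Y$. Individual rationality passes to the limit. If $Z$ is a tree block at $Y$, then for large $\ell$ nearby contracts in $X^\ell$ with the same signatories form a tree block at $Y^\ell$. So $I(Z)$ meets $E$ or contains an edge of $H$.
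\end{proof}

\begin{corollary}\label{cor:sample}
At the outcome in Theorem~\ref{thm:main}, at most $Cn^{r-1}$ tree-blocking coalitions of size $r$ avoid $E$. A sample of $r$ agents, drawn independently and uniformly, contains a tree-blocking coalition with probability at most $r\epsilon+\binom r2C/n$.
\end{corollary}

\begin{proof}
The graph $H$ has at most $Cn/2$ edges, and two sampled agents are adjacent with probability at most $C/n$.
\end{proof}

Letting $\epsilon$ tend to zero slowly with $n$ makes this probability vanish uniformly over all markets. Theorem~\ref{thm:main} also has content in sparse networks. If $q=2$ and every agent has exactly $\Delta$ potential partners, then a fraction of at most $2\epsilon+C/\Delta$ of the potential partnerships block.

The agents in $E$ may wish to drop contracts. We cannot simply let them, since with complementarities one cancellation can cause many others. The next theorem, proved in Appendix~\ref{app:proofs}, repairs their bundles without such a cascade.

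\begin{theorem}\label{thm:ir}
For all $N$, $K$, $r_0$, and $\epsilon>0$, there is an $n_0$ with the following property. Every bilateral market with $n\ge n_0$ agents and at most $K$ contracts per pair has an outcome at which all agents are individually rational and, for each $r\le r_0$, there are at most $\epsilon n^r$ tree-blocking coalitions of size $r$.
\end{theorem}

\section{Illustrative Examples}\label{sec:examples}

The following three bilateral markets show that the qualifications in our theorems are needed.

\paragraph{A market with many unstable relationships:}
We start from a familiar kind of two-agent market with contracts $x$ and $z$. The first agent assigns utilities $0,1,2,3$ to $\emptyset$, $\{x\}$, $\{x,z\}$, $\{z\}$, and the second assigns them $0,1,2,-1$. Bundles with repetitions have utility $-1$. Only $\emptyset$ and $\{x\}$ are individually rational for both. The former is blocked by $x$ and the latter by $z$.

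Place a copy of this market on each edge of a $D$-regular graph, let utilities add across edges, and let $N=2D$. At any outcome, two adjacent individually rational agents form a blocking pair. After exempting $\epsilon n$ agents, at least $(1/2-\epsilon)Dn$ blocking pairs remain. So the number of blocking pairs in Corollary~\ref{cor:sample} has the right order in $n$, and $C\ge(1/2-\epsilon)N$. Taking the complete graph shows that no result of our kind holds without some restriction on capacities.

\paragraph{A pyramid scheme:}
Let $N=3$. For each ordered pair $(i,j)$ of distinct agents and each $\ell\in\{1,\dots,n\}$, there is a contract under which $j$ sponsors $i$ at level $\ell$. A bundle is \emph{valid at level} $\ell\ge0$ if it consists of one contract in which its holder is sponsored at level $\ell$ (none if $\ell=0$) and $d\le2$ contracts in which she sponsors at level $\ell+1$. Its utility is then $3\ell+d$. All other bundles have utility $-1$.

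If everybody is individually rational, all bundles are valid. Following sponsors downward shows that all levels are below $n$ and that somebody has no sponsor. There are thus fewer than $n$ contracts, and more than $n/2$ agents have $d\le1$. Any two of these agents block: one whose level is at least as high sponsors the other, who drops all her old contracts. Hence every such outcome has at least $n(n-2)/8$ blocking pairs. Theorem~\ref{thm:ir} therefore fails without a bound on the number of contracts per pair, and in Theorem~\ref{thm:main} individual rationality cannot be required of the agents in $E$.

\paragraph{A market with a cyclic block:}
Cyclic blocks are known to obstruct existence in continuum markets \citep{jv2024}. Here is an example for any connected graph $G$ on $\{1,\dots,r\}$ that contains a cycle, say through the edge $\{1,2\}$. There are $n/r$ agents of each type $1,\dots,r$, there is one contract for any two agents of adjacent types, and $N=r$. A bundle is \emph{full} if it has exactly one contract with each adjacent type. Full bundles have utility $1$, and the empty bundle has utility $0$. Agents of type $1$ get utility $2$ from a full bundle with its type-$2$ contract removed. All other bundles have utility $-1$.

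Suppose that all agents outside $E$ are individually rational. Call an agent \emph{busy} if she is in $E$ or holds a contract. An agent of type $1$ outside $E$ has no partner of type $2$, so at most $(N+1)|E|$ agents of type $2$ are busy. Take a spanning tree of $G$ that avoids the edge $\{1,2\}$, and root it at $2$. Every busy agent of another type is in $E$ or has a busy partner of the parent type. By induction, at most $(N+1)^r|E|$ agents of each type are busy.

If $|E|\le n/(2r(N+1)^r)$, at least half of each type is not busy. Any choice of one such agent of each type forms a block of shape $G$. This gives $(n/2r)^r$ blocking coalitions outside $E$. So the conclusions of both theorems hold for blocks of a connected shape $G$ if and only if $G$ is a tree.

\section{Discussion}\label{sec:disc}

The existence of tree-stable outcomes in continuum markets reflects a fact about all finite markets with bounded capacities. The continuum result with such capacities can also be recovered from ours. Given finitely many types and contracts, apply Corollary~\ref{cor:sample} to larger and larger finite populations, with $\epsilon$ tending to zero slowly, and take a limit of the joint distributions of types and bundles. A block of positive measure would be sampled with probability bounded away from zero, so the limit is tree-stable. The transfer theorem of \citet{gv2026} then covers Polish spaces.

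Our results are qualitative in $\epsilon$. The proof gives a constant $C$ that is triply exponential in a power of $1/\epsilon$, and we do not know whether a polynomial bound holds. The use of Brouwer's theorem means that we obtain no efficient algorithm. We also do not know the best rate in Theorem~\ref{thm:ir}, or which kinds of externalities could be admitted.

\appendix

\section{Implementing a Steady State}\label{app:implement}

This appendix proves Lemma~\ref{lem:implement}. Let
\[
h=\frac1{\lceil Me^{kM}\rceil},\quad T=\frac Mh,\quad
\Gamma=\{1,\dots,M\}\times\{1,\dots,k\}^T,\quad
p=\frac1{|\Gamma|(M+N+1)},\quad \delta=h\,2^{-k/h}p^k.
\]
Fix a steady state and write $\rho=\rho_m$. Then $\rho(a)\le1$ for states and $\rho(B)\le\delta$ for meetings.

\paragraph{The ideal process}
A \emph{status} of agent $i$ is either ``waiting'', or ``active in $a$'', or ``retired in $a$'', where $a\in\Omega_i$. For $t=1,\dots,T$, define transition probabilities $Q_t$ on statuses as follows.
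\begin{itemize}
\item[-] A waiting agent $i$ becomes active in $(i,\emptyset)$ with probability $1/(T-t+1)$, and otherwise keeps waiting.
\item[-] An agent active in $a$ stays there with probability $1-h$, becomes active in $a'$ with probability $hP(a,a')$, and retires in $a$ with probability $h(1-\rho(a))$.
\item[-] A retired agent does not move.
\end{itemize}
Let $\mu_t$ give mass $h(T-t)$ to each waiting status, $m(a)$ to being active in $a$, and $ht\,\pi(a)$ to being retired in $a$. By (S1), $\mu_{t-1}Q_t=\mu_t$.

\paragraph{The actual process}
We call the elements of $\Gamma$ \emph{rooms}, and the first coordinate of a room its \emph{building}. The process moves \emph{tokens} between statuses. Each token has an owner and stays in one room. It may also be \emph{discarded}, after which it has no status.

Within a building, we initially place a token of status $\sigma$ in room $\gamma$ with probability $p\mu_0(\sigma)$, independently over all pairs $(\gamma,\sigma)$. A given agent has in expectation at most $1/M$ tokens in the building. We can therefore couple the $M$ buildings, independently for each agent, so that no agent has tokens in two of them. Each building keeps the law just described.

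In round $t$, a \emph{hall} is a set of $k$ rooms that differ only in the $t$-th coordinate of $\{1,\dots,k\}^T$. A \emph{party} is a set of at least two active tokens with distinct owners, taken from distinct rooms of one hall. Its states form a meeting $A$. Independently of all other parties, it \emph{proposes} at most one deal, choosing $(A,Z)$ with probability
\[
h\,\kappa_{|A|}\,y(A,Z),\qquad\text{where }\kappa_r=p^{1-r}\frac{(k-r)!}{(k-1)!}.
\]
These probabilities sum to at most $hp^{1-k}\delta\le1$. The tokens then move as follows, using independent private randomness where needed.
\begin{itemize}
\item[-] A proposing party that is disjoint from all other proposing parties \emph{concludes} its deal. Each of its tokens moves from its state $a$ to $a+Z$ and remains active. The tokens in all other proposing parties are discarded.
\item[-] Consider a token active in $a$. Let $f$ be the probability, given the situation at the start of the round, that it belongs to no proposing party. Put $F=\max\{f,1-h\rho(a)\}$. If the token belongs to no proposing party, it stays with probability $(1-h)/F$, retires with probability $h(1-\rho(a))/F$, and is discarded otherwise.
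\item[-] Waiting and retired tokens move according to $Q_t$.
\end{itemize}

By symmetry, the contents of all rooms have the same law at any given time. Before round $t$, the content of a room depends only on what has happened in the rooms of its building that agree with it in the coordinates $t,\dots,T$. For the rooms of one hall, these sets of rooms are disjoint. Hence \emph{the rooms of a hall are independent at the start of the round}.

Initially, each token is its own only \emph{ancestor}. When a party concludes a deal, its members pool their ancestors. Two tokens are \emph{related} if they have a common ancestor. By the disjointness just noted, the members of a party are pairwise unrelated at the start of the round. By induction, after round $t$ each token has at most $k^t$ ancestors and is an ancestor of at most $k^t$ tokens. So it is related to at most $k^{2t}$ tokens.

\begin{lemma}\label{lem:upper}
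Let $L_0=1$ and $L_t=2L_{t-1}^k$. Fix rooms $\gamma_1,\dots,\gamma_\ell$ and statuses $\sigma_1,\dots,\sigma_\ell$. Consider the tuples of tokens whose $j$-th entry lies in $\gamma_j$ and has status $\sigma_j$ after round $t$.
\begin{itemize}
\item[(a)] If all the rooms coincide, the expected number of such tuples with distinct entries is at most $\prod_jp\mu_t(\sigma_j)$.
\item[(b)] In general, the expected number of such tuples with pairwise unrelated entries is at most $L_t^\ell\prod_jp\mu_t(\sigma_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Both claims hold for $t=0$ by construction. For the induction step, classify the tuples by what each entry did in round $t$. Record its previous status $\sigma_j'$ and, if it concluded a deal, record the deal and the room that supplied each of the other states. Call the other members of its party its \emph{partners}. Fix one such record.

(a) The entries and their partners are all distinct, because concluding parties are disjoint and have at most one token in any room. By the induction hypothesis and the independence of the rooms in a hall, the expected number of ways to choose these tokens before the round is at most the product of $p\mu_{t-1}$ over their statuses.

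Now condition on the situation before the round. Distinct tokens in one room belong to disjoint collections of parties. So the probability of the recorded moves is at most a product with one factor per entry. The factor is $h\kappa_{|A|}y(A,Z)$ for an entry that concludes $(A,Z)$. Since $f\le F$, it is $Q_t(\sigma_j',\sigma_j)$ for any other entry.

We sum over all records. For an entry that moves from $a$ to $a'$ through $(A,Z)$, the partners contribute $p^{|A|-1}m^{A\setminus\{a\}}$, and there are $(k-1)!/(k-|A|)!$ choices of their rooms. These factors cancel $\kappa_{|A|}$, and the sum over deals is $hP(a,a')=Q_t(a,a')$. Thus the $j$-th entry contributes $p\sum_{\sigma'}\mu_{t-1}(\sigma')Q_t(\sigma',\sigma_j)=p\mu_t(\sigma_j)$.

(b) No two entries belong to the same concluding party, and the entries and their partners were pairwise unrelated before the round. There are at most $k\ell$ of these tokens, so the induction hypothesis gives the same bound as above with the extra factor $L_{t-1}^{k\ell}$. For an entry that concludes no deal, we now use only its private randomness. As $F\ge1/2$, this gives a factor of at most $2Q_t(\sigma_j',\sigma_j)$. The same summation proves the claim.
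\end{proof}

Let $pm_t(a)$ be the expected number of tokens in a room that are active in $a$ after round $t$. Lemma~\ref{lem:upper} gives $m_t\le m$. Fix a round $t$ and a room. Let $h\Lambda(a)$ be the sum of the proposal probabilities of all parties to which a token in this room would belong if it were active in $a$. The random variable $\Lambda(a)$ depends only on the other rooms of the hall. By their independence, $\Ex\Lambda(a)=\rho_{m_{t-1}}(a)$.

\begin{lemma}\label{lem:load}
We have $\Ex\Lambda(a)^2\le4$ and $\Ex(\rho(a)-\Lambda(a))^+\le\rho(a)-\rho_{m_{t-1}}(a)+3h$.
\end{lemma}

\begin{proof}
Let $\ell=1/h$, an integer that is at least $2$. Expand $\Lambda(a)^\ell$ as a sum over sequences $D_1,\dots,D_\ell$ of sets of partners. For each $D_j$, record which tokens of the earlier sets it reuses, and the rooms and states of its new tokens. By Lemma~\ref{lem:upper}(a) and independence, the expected number of sequences with a given record is at most the product of $pm(b)$ over the states $b$ of the new tokens.

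Sum over the records for $j=\ell,\ell-1,\dots,1$ in turn. The choices of $D_j$ that reuse nothing contribute $\rho(a)$. Those that reuse a given nonempty set of tokens, with set of states $O$, contribute at most $p^{1-k}\rho(O\cup\{a\})\le p^{1-k}\delta$. There are at most $2^{k\ell}$ such sets, and $2^{k\ell}p^{1-k}\delta\le h$. Hence
\[
\Ex\Lambda(a)^\ell\le\lambda^\ell,\qquad\text{where }\lambda=\rho(a)+h\le2.
\]
This gives the first claim. Since $(x-1)^+\le x^\ell/\ell$ for $x\ge0$, it also gives
\[
\Ex(\Lambda(a)-\rho(a))^+\le h+\lambda\,\Ex\big(\Lambda(a)/\lambda-1\big)^+\le h+\lambda/\ell\le3h.
\]
The second claim follows from the identity $(\rho-\Lambda)^+=\rho-\Lambda+(\Lambda-\rho)^+$.
\end{proof}

We need one more inequality, which is also used for Lemma~\ref{lem:rare}. If $0\le w'\le w\le\hat m$, then
\begin{equation}\label{eq:lip}
\sum_a w(a)\big(\rho_w(a)-\rho_{w'}(a)\big)\le k\,\|w-w'\|.
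\end{equation}
Indeed, $w^{A\setminus\{a\}}-(w')^{A\setminus\{a\}}\le\sum_{b\in A\setminus\{a\}}(w(b)-w'(b))\,w^{A\setminus\{a,b\}}$. So the left side of \eqref{eq:lip} is at most $(k-1)\sum_b(w(b)-w'(b))\rho_w(b)$, and $\rho_w(b)\le1$ by (S2).

\begin{lemma}\label{lem:discard}
The expected total number of discarded tokens is at most $8(N+1)n/M$.
\end{lemma}

\begin{proof}
Let $pd_t$ be the expected number of tokens discarded from a room in the first $t$ rounds. The total mass of $\mu_t$ is constant in $t$. The expected number of tokens of each status $\sigma$ is at most $p\mu_t(\sigma)$, with equality for $t=0$. Therefore $\|m-m_t\|\le d_t$.

Consider round $t$. The number of tokens discarded because proposing parties overlap is at most $k$ times the number of ordered pairs of distinct overlapping proposing parties. The conditional expectation of the latter number is at most the sum of $(h\Lambda)^2$ over all active tokens. Recall that $\Lambda(a)$ is independent of the room to which it refers. By Lemma~\ref{lem:load}, overlaps thus cost at most $4kh^2p(N+1)n$ tokens per room in expectation.

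A token active in $a$ is discarded in the other way with conditional probability $(f-1+h\rho(a))^+$. Since $f\le e^{-h\Lambda(a)}\le1-h\Lambda(a)+h^2\Lambda(a)^2$, this is at most $h(\rho(a)-\Lambda(a))^++h^2\Lambda(a)^2$. By Lemma~\ref{lem:load} and \eqref{eq:lip}, the expected loss per room is at most
\[
p\sum_am(a)\Big[h\big(\rho(a)-\rho_{m_{t-1}}(a)\big)+7h^2\Big]\le phk\,d_{t-1}+7h^2p(N+1)n.
\]
Altogether, $d_t\le(1+kh)d_{t-1}+8k(N+1)h^2n$ and $d_0=0$. Hence $d_T\le8(N+1)hne^{kM}\le8(N+1)n/M$. Finally, $|\Gamma|p\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:implement}]
Call a token \emph{good} if it is initially waiting, is retired in a settled state after round $T$, and is the only token of its owner. No token is waiting after round $T$. Since $|\Gamma|pM\le1$, Lemmas~\ref{lem:rare} and~\ref{lem:upper} show that each of the following kinds of tokens has expected number at most $(N+1)n/M$: those initially active, those finally active, and those retired in a state that is not settled. The expected number of tokens that share their owner with another token is at most $n\cdot M\cdot M^{-2}$. With Lemma~\ref{lem:discard}, the expected number of tokens that are not good is at most $12(N+1)n/M$.

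The expected number of all tokens lies between $nM/(M+N+1)$ and $n$. So, in expectation, at most $13(N+1)n/M$ agents have no good token. Moreover, each token concludes at most $N$ deals, so the expected number of concluded open deals is at most $Nn/M$.

From each concluded deal, put into $Y$ those contracts all of whose signatories are represented in the party by good tokens. Then $Y$ is an outcome. An omitted contract is the exceptional contract of an open deal, or it was received by a token that is not good. Each token receives at most $N$ contracts. Let $E_0$ consist of the agents without a good token and the signatories of omitted contracts. Then $\Ex|E_0|\le cn/M$ for some $c=c(N,q)$. The state of an agent outside $E_0$ is the settled state in which her token retired.

We define $H$ on $I\setminus E_0$. First, join any two agents whose tokens are related. This creates at most $k^{2T}n$ edges. Second, for every set of agents whose tokens are pairwise unrelated and whose states form a congested meeting, join two of its members. The second property in the lemma now holds. By Lemma~\ref{lem:upper}(b), the expected number of edges of the second kind is at most
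\[
\sum_{A\text{ congested}}\ \prod_{a\in A}\big(|\Gamma|\,L_T\,pM\pi(a)\big)\le L_T^k\sum_{A\text{ congested}}m^A.
\]
By Lemma~\ref{lem:rare}, this is at most $n$ times a constant that depends only on $N,q,M$.
\end{proof}

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Let $U=\max_au(a)$. Consider the compact convex set of all $(v,s,m)$ with $v(a)\in[u(a),U]$, $s(B)\in[0,1]$, $m\ge0$, and $m(\Omega_i)\le N+1$ for all $i$. Map it to itself as follows.
\begin{itemize}
\item[-] Replace $v(a)$ by the point of $[u(a),U]$ nearest to $v(a)+\rho_{\hat m}(a)-1$.
\item[-] Replace $s(B)$ by the point of $[0,1]$ nearest to $s(B)+\delta-\rho_{\hat m}(B)$.
\item[-] Replace $m$ on $\Omega_i$ by the visiting probabilities of the chain that starts at $(i,\emptyset)$, has transition probabilities $P(a,a')/\max\{1,\rho_{\hat m}(a)\}$, and stops with the remaining probability.
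\end{itemize}
This map is continuous, so it has a fixed point by Brouwer's theorem.

At the fixed point, $\rho_{\hat m}(a)>1$ would imply $v(a)=U$. Then $\phi(a,\cdot)=0$ and $\rho_{\hat m}(a)=0$, a contradiction. If $\rho_{\hat m}(a)<1$, then $v(a)=u(a)$. This gives (S2), and (S1) follows. Similarly, $\rho_{\hat m}(B)>\delta$ would imply $s(B)=0$ and hence $\rho_{\hat m}(B)=0$, while $\rho_{\hat m}(B)<\delta$ implies $s(B)=1$. This gives (S3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Write $a_i=(i,Y_i)$. If $a_i$ is settled and $b\subseteq a_i$, then $u(b)\le v(b)\le u(a_i)+2N$. As utilities are multiples of $2N+1$, we get $u(b)\le u(a_i)$.

Now let $J_0$ be a tree-blocking coalition of agents with settled states. Consider all pairs consisting of a nonempty tree $Z$ of contracts with $I(Z)\subseteq J_0$ and of states $b_i\subseteq a_i$ with $g(b_i,Z_i)\ge1$ for all $i\in I(Z)$. The block provides such a pair, because $u(b_i+Z_i)>u(a_i)$ implies
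\[
v(b_i+Z_i)\ge u(a_i)+2N+1\ge v(b_i)+1.
\]
Choose a pair that minimizes $|Z|$ plus the total size of the bundles in the $b_i$. Suppose that $g(b,W)\ge1$ for some $b\subseteq b_i$ and $\emptyset\ne W\subseteq Z_i$ with $(b,W)\ne(b_i,Z_i)$. Then we could replace $b_i$ by $b$ and prune the contracts in $Z_i\setminus W$, contradicting minimality. Hence $\phi(b_i,Z_i)=1$ for all $i\in I(Z)$.

If $|I(Z)|<M$, let $J=I(Z)$. Otherwise, root the tree at an agent. Among the sets that consist of an agent and all agents below her, let $J$ be a smallest one with $|J|\ge M$. Its top agent has at most $N(q-1)$ agents directly below her, so $|J|\le1+N(q-1)(M-1)\le k$.

Let $A=\{b_i: i\in J\}$, and let $Z^*$ consist of the contracts in $Z$ with a signatory in $J$. Only a contract that joins the top agent to her parent can have a signatory outside $J$. So $(A,Z^*)$ is a deal. By (S3), $y(A,Z^*)\le\rho_{\hat m}(A)\le\delta<1$. All factors $\phi$ in $y(A,Z^*)$ equal $1$, so $s(B)<1$ for some meeting $B\subseteq A$. The states $a_i$ with $i\in I(B)$ form a congested meeting.
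\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
We first show that a state $a$ with $m(a)>0$ and $v(a)=u(a)$ is settled. There is a path $a_0,\dots,a_\ell=a$ from the empty bundle with $\ell\le N$, $a_t=a_{t-1}+W_t$, and $\phi(a_{t-1},W_t)>0$. In particular, $v$ increases along this path. Given $b\subseteq a$, choose $W_t'\subseteq W_t$ so that $b_0=a_0$ and $b_t=b_{t-1}+W_t'$ lead to $b_\ell=b$. Then $b_t\subseteq a_t$ for all $t$.

We claim that $v(b_t)\le v(a_t)+2t$. This is clear if $b_t=a_t$. Otherwise, $(b_{t-1},W_t')\ne(a_{t-1},W_t)$. Either $W_t'$ is empty, or $\phi(a_{t-1},W_t)>0$ implies $g(b_{t-1},W_t')<2$. In both cases $v(b_t)\le v(b_{t-1})+2$, and the claim follows by induction. For $t=\ell$, it gives $v(b)\le u(a)+2N$.

So if $a$ is not settled and $\pi(a)>0$, then $v(a)>u(a)$, and (S2) gives $\pi(a)=m(a)(\rho_{\hat m}(a)-\rho_m(a))$. By \eqref{eq:lip}, the sum over all such states is at most
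\[
k\|\hat m-m\|\le k\,2^N\theta\,\|m\|\le(N+1)n/M.
\]

For the second bound, use $\sum_{a\supseteq b}m(a)\le\hat m(b)/\theta$ and (S3) to obtain
\[
\sum_{A\text{ congested}}m^A
\le\frac1{\theta^k}\sum_{B:\,s(B)<1}\hat m^B
\le\frac1{\theta^k\delta}\sum_{B\text{ meeting}}\hat m^B\rho_{\hat m}(B)
\le\frac{2^k}{\theta^k\delta}\sum_{(A,Z)}y(A,Z)\,\hat m^A.
\]
The last sum is at most $\sum_a\hat m(a)\rho_{\hat m}(a)\le\|\hat m\|\le2(N+1)n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ir}]
We restrict agents to bundles that can be repaired after a cancellation, apply Theorem~\ref{thm:main}, and carry out the repairs with a small reserve of agents. Constants in $O(\cdot)$ depend only on $N,K,r_0$. We choose $\beta$, $\eta$, $\epsilon'$, and $1/n_0$ in this order, each sufficiently small in terms of $N,K,r_0,\epsilon$ and the preceding ones.

\medskip\noindent\emph{Step 1: Completable bundles.}
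A bundle is \emph{sound} if it is individually rational and its contracts have pairwise different counterparties. We define sets $F_i^d\subseteq X_i$ recursively, starting from $F_i^0=\emptyset$. A bundle $S$ of $i$ is \emph{$d$-completable} if it is sound, or if there are at least $\eta n$ sets $W\subseteq F_i^d$, with pairwise disjoint sets of counterparties, such that $S+W$ is a sound bundle. We call these sets \emph{completions}. Let $F_i^{d+1}$ consist of all $x\in X_i$ such that $\{x\}$ is a $d$-completable bundle of the counterparty.

The sets $F_i^d$ increase with $d$, and $\sum_i|X_i|\le Kn^2$. So we can fix $d\le K/\eta$ with $\sum_i|F_i^{d+1}\setminus F_i^d|\le\eta n^2$.

\medskip\noindent\emph{Step 2: Admissible bundles.}
A bundle of agent $j$ is \emph{bad} if
\begin{itemize}
\item[-] it is sound and equals $S+W$, where $W\subseteq F_j^d$ and $S$ is not $d$-completable, or
\item[-] it equals $\{x\}$, where $x\in F_i^{d+1}\setminus F_i^d$ for the counterparty $i$.
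\end{itemize}
In the first case, $W$ is nonempty. For given $S$, a maximal family of such sets $W$ with disjoint counterparties has fewer than $\eta n$ members. So there are at most $N\eta n$ agents among whom every such $W$ has a counterparty. It follows that the number of bad bundles of size $\ell$, summed over all agents, is $O(\eta n^{\ell+1})$.

By downward induction on size, call a bundle $S$ of $j$ \emph{risky} if it is bad, or if $|S|<N$ and $S+\{x\}$ is risky for at least $\beta n$ contracts $x\in X_j$. Make $N$ independent draws, each giving any particular contract of $j$ with probability $1/(Kn)$ and nothing otherwise. If $\emptyset$ is risky for $j$, then with probability at least $(\beta/K)^N$ some initial segment of the draws forms a bad bundle. These probabilities sum to $O(\eta n)$ over all $j$. As $\eta$ is small, $\emptyset$ is risky for at most $\beta n$ agents.

A bundle of $j$ is \emph{admissible} if it is empty, or if it is sound, is contained in $F_j^d$, and has no risky sub-bundle. An admissible bundle is not bad, so all of its sub-bundles are $d$-completable.

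\medskip\noindent\emph{Step 3: The outcome.}
For every agent, every $d'\le d$, and each of her $d'$-completable bundles that is not sound, fix a family of completions as in Step 1. There are polynomially many such families. Put each agent into a reserve $R$ independently with probability $\beta$. By Chernoff's bound, we can fix $R$ so that $|R|\le2\beta n$ and each family has at least $\eta\beta^Nn/2$ members whose counterparties all lie in $R$.

Consider the modified market on $I\setminus R$ in which bundles that are not admissible are made worse than the empty bundle. Apply Theorem~\ref{thm:main} with $\epsilon'$ to obtain $Y$, $E$, and $H$. Agents outside $E$ hold admissible bundles. Cancel all contracts of the agents in $E$. At most $N\epsilon'n$ other agents lose a contract, and each of them is left with a $d$-completable bundle.

Whenever an agent holds a $d'$-completable bundle that is not sound, let her sign a completion with members of $R$ who have not been used before. Each of these then holds a $(d'-1)$-completable bundle and is treated in the same way. Bundles that are $0$-completable are sound, so the procedure ends after using at most $N\epsilon'n(N+1)^d$ members of $R$. This is less than $\eta\beta^Nn/2$, and a used agent spoils at most one member of each family. So a completion is always available. We obtain an outcome $Y'$ at which all agents are individually rational.

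Let $E'$ consist of $R$, $E$, the agents who lost a contract, and the agents for whom $\emptyset$ is risky. Then $|E'|=O(\beta n)$. For $j\notin E'$, the bundle $Y_j'=Y_j$ is admissible and has no risky sub-bundle.

\medskip\noindent\emph{Step 4: Counting blocks.}
Every tree block at $Y'$ contains one that is minimal under inclusion. It therefore suffices to show that there are $O(\beta n^r)$ coalitions of size $r\le r_0$ that belong to minimal tree blocks.

Let $Z$ be a minimal tree block. For $j\in I(Z)$, take the improving bundle in the definition of a block, and let $W_j$ be a best sub-bundle of it. Then $W_j$ is individually rational. It contains a contract from $Z_j$, because $Y_j'$ is individually rational. It contains all of $Z_j$, since otherwise pruning would give a smaller tree block.

There are $O(\beta n^r)$ coalitions that meet $E'$, and $O(n^{r-1})$ that contain two agents who share a contract in $Y'$. We set these aside. For the others, all $W_j$ are sound.

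Suppose that some $W_j$ has a risky sub-bundle, and take a minimal one. It is not contained in $Y_j$. So it equals $S+\{x\}$, where $x\in Z_j$ and $S$ is not risky. Given all members of the coalition except the counterparty in $x$, there are $O(1)$ possibilities for $j$ and $S$, and then fewer than $\beta n$ for $x$. This accounts for $O(\beta n^r)$ coalitions.

In the remaining case, no $W_j$ has a risky sub-bundle. Let $x\in Z$ be a contract between $i$ and $j$. We show that $x\in F_i^d$, by induction on the size of the branch behind $x$ as seen from $i$. The other contracts of $W_j$ lie in $F_j^d$, the old ones by admissibility and the new ones by induction. Since $W_j$ is not bad, $\{x\}$ is $d$-completable for $j$, and so $x\in F_i^{d+1}$. Since $\{x\}$ is not bad for $j$, we get $x\in F_i^d$.

All the $W_j$ are therefore admissible. So $Z$ is a tree block at $Y$ in the modified market, and $I(Z)$ avoids $E$. By Corollary~\ref{cor:sample}, there are at most $Cn^{r-1}$ such coalitions, where $C$ depends only on $N$ and $\epsilon'$. For $n\ge n_0$, the total is $O(\beta n^r)$.
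\end{proof}

\end{document}
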